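\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cost}{\mathbf{M}^{\vartheta}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\bara}{\overline{\alpha}}
\newcommand{\cur}[1]{[\![#1]\!]}

\title[A wedge product theorem with degree-dependent exponents]{A wedge product theorem of compensated compactness with degree-dependent critical exponents on Riemannian manifolds}
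\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study wedge products of weakly convergent differential forms $\alpha^n_i\in L^{p_i}$ on a closed $N$-manifold, beyond the range $\sum 1/p_i\le 1+1/N$ of Bai--Li--Su. Under a compactness condition on the products, satisfied for instance when they are bounded in $L^1$, the sharp threshold is $\sum 1/p_i=1+1/(m-1)$. Here $m$ is the total degree, and the dimension plays no role. Below the threshold the product is weakly continuous. At the threshold the possible defects are exactly the flat forms with finite branched transport cost of exponent $1-1/m$. They bound rectifiable chains and never affect the absolutely continuous part of the limit. As an application, the Gauss--Codazzi--Ricci weak continuity theorem of Bai--Li--Su extends to every $p>1$.
\end{abstract}
\maketitle

\section{Introduction}

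This paper identifies the sharp range of exponents for compensated compactness of wedge products on closed Riemannian manifolds, and describes the loss of continuity at the end of that range. Our starting points are the theorems of Bai--Li--Su \cite{bls} and Briane--Casado-D\'iaz \cite{bc}.

The subject goes back to the div-curl lemma of Murat \cite{mur} and Tartar \cite{tar}. Its version for differential forms is due to Robbin--Rogers--Temple. It is local, and so holds on manifolds.

\begin{lemma}[\cite{rrt}, Theorem 1.1]\label{lem:rrt}
Let $1<r_i<\infty$ and $\sum_{i=1}^L 1/r_i\le1$. If $\alpha_i^n\weak\bara_i$ in $L^{r_i}$ and $\{\dd\alpha^n_i\}$ is precompact in $W^{-1,r_i}$ for each $i$, then $\alpha_1^n\wedge\dots\wedge\alpha_L^n\to\bara_1\wedge\dots\wedge\bara_L$ in $\mathcal D'$.
\end{lemma}

Briane--Casado-D\'iaz--Murat \cite{bcm} took the div-curl lemma past H\"older's exponents, and Bai--Li--Su carried their result over to forms.

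\begin{theorem}[\cite{bls}, Theorem 1.4]\label{thm:bls}
On a closed $N$-manifold, let $\alpha^n\weak\bara$ in $L^p$ and $\beta^n\weak\overline\beta$ in $L^q$, where $1<p,q<\infty$ and $1\le\frac1p+\frac1q\le1+\frac1N$. Suppose that $\dd\alpha^n$ converges strongly in $W^{-1,q'}$ and $\dd\beta^n$ in $W^{-1,p'}$. Then, along a subsequence, $\alpha^n\wedge\beta^n\to\bara\wedge\overline\beta+\sum_j\dd(v^j\delta_{x^j})$ in $\mathcal D'$. The weights $v^j$ are controlled by the atoms of the limits of $|\alpha^n-\bara|^p$ and $|\beta^n-\overline\beta|^q$, and vanish if $\frac1p+\frac1q<1+\frac1N$.
\end{theorem}

Their multilinear version \cite[Theorem 3.1]{bls} has an extra ``no-loss in norm'' hypothesis, whose necessity is left open there. For multilinear products of exact forms below the exponent $1+\frac1N$, see also Sil \cite{sil}.

Larger ranges are known for products of top degree. For div-curl products that converge weakly in $W^{-1,1}$, Briane--Casado-D\'iaz \cite{bc} show that there is no defect when $\frac1p+\frac1q<1+\frac1{N-1}$. They reach equality if one factor satisfies an equi-integrability condition, and give a counterexample without it. For Jacobians of $W^{1,N}$ maps bounded in $W^{1,N-1}$, Fonseca--Leoni--Mal\'y \cite{flm} identify the absolutely continuous part of the limit measure, in the line of M\"uller's theorem ${\rm Det}=\det$ \cite{mul}. Two questions remain. What is the threshold for products of lower degree? Which defects occur at the threshold? We answer both.

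\begin{notation}\label{not}
$X$ is a closed Riemannian manifold of dimension $N\ge2$, and $\M$ denotes finite measures. We consider tuples $\alpha=(\alpha_1,\dots,\alpha_L)$, $L\ge2$, of forms $\alpha_i\in L^{p_i}$ of degree $\ell_i\ge1$, with $1<p_i<\infty$. Set
\[
m=\sum_i\ell_i\le N,\qquad k=m-1,\qquad \vartheta=\frac{m-1}{m},\qquad \sigma=\sum_i\frac1{p_i},\qquad \frac1{q_i}=\sigma-\frac1{p_i}.
\]
We call $\sigma=1+\frac1{m-1}=1/\vartheta$ \emph{critical}. The pointwise product is $\PP(\alpha)=\alpha_1\wedge\dots\wedge\alpha_L$. The forms may be vector-valued, with coefficients contracted by a fixed multilinear map, so sums of products are included.

The \emph{flat $j$-forms} are the elements of $\F^j=\{f+\dd g: f,g\in L^1\}$, normed by $\inf(\|f\|_1+\|g\|_1)$. Thus $\F^N=W^{-1,1}$. They are the flat chains of codimension $j$ \cite[4.1.12--4.1.18]{fed}. In particular, the flat norm is bounded by the mass, and a sequence $\omega_n$ with supports in a fixed compact set is precompact in $\F^j$ if $\omega_n$ and $\dd\omega_n$ are bounded in $\M$.

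For a co-oriented embedded submanifold $S$ of codimension $k$, let $\cur S\in\F^k$ be its unit conormal $k$-covector times $\HH^{N-k}|_S$. A \emph{smooth chain} is a finite sum $R=\sum_s\theta_s\cur{S_s}$, with $\theta_s\in\R$ and the $S_s$ disjoint and of finite volume. Its cost is $\cost(R)=\sum_s|\theta_s|^\vartheta\HH^{N-k}(S_s)$. The \emph{filling cost} of $D\in\F^m$ is
\[
\EE(D)=\inf\Big\{\liminf_{j\to\infty}\cost(R_j):\ R_j\text{ smooth chains},\ \dd R_j\to D\text{ in }\F^m\Big\}.
\]
For $m=N$ this is a branched transport cost of the kind introduced by Xia \cite{xia}.
\end{notation}

When $\sigma>1$ the form $\PP(\alpha)$ need not be integrable. In \S\ref{sec:def} we define a weak product $\Pi(\alpha)\in\F^m$. It equals $\PP(\alpha)$ whenever H\"older's inequality applies, and it equals the product of \cite{bls} when $\sigma\le1+\frac1N$. Our main result is the following.

\begin{theorem}\label{thm:main}
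Let $1\le\sigma\le1+\frac1{m-1}$. Assume for each $i$ that
\begin{enumerate}
\item $\alpha_i^n\weak\bara_i$ weakly in $L^{p_i}$;
\item $|\alpha^n_i-\bara_i|^{p_i}\,\dd{\rm vol}\weak\mu_i$ weakly-$\star$ in $\M$;
\item $\dd\alpha^n_i\to\dd\bara_i$ strongly in $W^{-1,q_i'}$ if $q_i>1$, and $\dd\alpha_i^n=0$ if $q_i\le1$.
\end{enumerate}

{\bf (A)} If $\sigma\le1+\frac1N$, all the products exist and, along a subsequence,
\[
\Pi(\alpha^n)\to\Pi(\bara)+\sum_j\dd(v^j\delta_{x^j})\ \text{ in }\mathcal D',\qquad |v^j|\lesssim\prod_i\mu_i(\{x^j\})^{1/p_i}.
\]
All $v^j$ vanish if $\sigma<1+\frac1N$.

For the remaining parts, suppose that the products $\Pi(\alpha^n)$ exist and converge to $T$ in $\mathcal D'$. Consider the conditions
\begin{itemize}
\item[(W)] $\{\Pi(\alpha^n)\}$ is weakly precompact in $\F^m$;
\item[(S)] $\Pi(\alpha^n)=f_n+\dd g_n$, with $\{f_n\}$ bounded in $\M$ and $\{g_n\}$ precompact in $L^1$.
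\end{itemize}

{\bf (B)} Assume {\rm(W)} or {\rm(S)}. If $\sigma<1+\frac1{m-1}$, or if one of the sequences $\{|\alpha_i^n|^{p_i}\}$ is equi-integrable, then $\Pi(\bara)$ exists and $T=\Pi(\bara)$.

{\bf (C)} Assume {\rm(S)}, that $\sigma$ is critical, and that $\Pi(\bara)$ exists. Then
\begin{equation}\label{eq:main}
T=\Pi(\bara)+D,\qquad \EE(D)\lesssim\prod_i\mu_i(X)^{\vartheta/p_i}.
\end{equation}

{\bf (D)} Assume {\rm(S)} and that $T$ is a measure. Then the absolutely continuous part of $T$ has density $\bara_1\wedge\dots\wedge\bara_L$, also for critical $\sigma$.

The constants depend only on $X$, the $\ell_i$, the $p_i$ and the multilinear map.
\end{theorem}

Condition (S) holds if the products are bounded in $L^1$, and also if they converge strongly in $\F^m$.

\begin{remark}
Part (A) contains Theorem \ref{thm:bls} and removes the ``no-loss in norm'' hypothesis. For $L=2$ and $m=N$, part (B) is the manifold version of the results of \cite{bc} with $p,q>1$. For $m<N$ its range is strictly larger than theirs; for two $1$-forms it allows all $p_1,p_2>1$. Parts (C) and (D) go beyond \cite{bc} already for the div-curl product. By Proposition \ref{prop:rect}, the defect in (C) bounds a rectifiable chain of dimension $N-m+1$, which takes the place of the atoms in (A).
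\end{remark}

The next theorem shows that these statements are sharp.

\begin{theorem}\label{thm:sharp}
For scalar-valued forms of any degrees as in Notation \ref{not}, there are smooth exact forms $\alpha^n_i$ with the following properties.
\begin{enumerate}
\item[(i)] If $\sigma$ is critical and $D\in\F^m$ is any form with $\EE(D)<\infty$: $\alpha_i^n\weak0$ in $L^{p_i}$, $\PP(\alpha^n)\to D$ in $\F^m$, and $\limsup_n\|\alpha^n_i\|_{p_i}^{p_i}\lesssim\EE(D)$.
\item[(ii)] If $\sigma>1+\frac1{m-1}$: $\alpha^n_i\to0$ strongly in $L^{p_i}$, while $\PP(\alpha^n)$ is bounded in $L^1$ and converges in $\mathcal D'$ to a nonzero smooth form.
\item[(iii)] If $\sigma>1+\frac1N$: $\alpha^n_i\to0$ strongly in $L^{p_i}$, while $\PP(\alpha^n)\to\dd(v\delta_x)\neq0$ in $\mathcal D'$.
\end{enumerate}
\end{theorem}

By (i), finiteness of $\EE$ characterises the critical defects, and \eqref{eq:main} is optimal up to a constant. By (ii), the threshold cannot be raised. By (iii), some condition on the products is needed beyond the range of Theorem \ref{thm:bls}.

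Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. Restricting to boundaries of small sets is the idea of \cite{bc}, where spheres are used. We use boundaries of $m$-dimensional cubes, and estimate on them through an extension in one extra variable, in the spirit of Brezis--Nguyen \cite{bn}. The passage from grids to chains follows the deformation theorem \cite{fed,wh1}. Concave masses of this type were found for the Hopf invariant of Sobolev maps by Hardt--Rivi\`ere \cite{hr}. Part (D) reflects the non-irrigability of Lebesgue measure at the critical exponent (Devillanova--Solimini \cite{ds}), which Bethuel \cite{bet} and Detaille--Van Schaftingen \cite{dvs} used to obstruct weak approximation. We prove the version we need directly.

In \S\ref{sec:cons} we derive rectifiability and a div-curl formulation, and in \S\ref{sec:sharp} we prove Theorem \ref{thm:sharp}. In \S\ref{sec:gcr} we lower the exponent in the Gauss--Codazzi--Ricci theorem of \cite{bls} from $p>\frac{2N}{N+1}$ to $p>1$. Two technical lemmas are in the appendices.

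The endpoints $p_i=1$, considered in \cite{bls,bc,bcm}, are not treated here. We also leave open whether \eqref{eq:main} can be refined to a pointwise bound in terms of densities of the $\mu_i$.

\section{Proof of the wedge product Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $1\le\sigma\le1+\frac1k$.

\subsection{Hodge-type decomposition}
Call $\alpha$ \emph{admissible} if $\dd\alpha_i\in W^{-1,q_i'}$ when $q_i>1$ and $\dd\alpha_i=0$ otherwise. With $\mathsf G$ the Green operator of the Hodge Laplacian \cite{sch}, put
\[
\xi_i=\dd^*\mathsf G\,\dd\alpha_i,\qquad a_i=\alpha_i-\xi_i,\qquad \Lambda(\alpha)=\PP(\alpha)-\PP(a).
\]
The $a_i$ are closed. If $q_i\le1$ then $\xi_i=0$. Otherwise $\|\xi_i\|_{q_i'}\lesssim\|\dd\alpha_i\|_{W^{-1,q_i'}}$, and $q_i'\ge p_i$ because $\sigma\ge1$. Each term in the expansion of $\Lambda(\alpha)$ is the product of some $\xi_i\in L^{q_i'}$ with a form in $L^{q_i}$. Hence $\Lambda(\alpha)\in L^1$.

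\begin{proposition}\label{prop:hodge}
Under {\rm(1)--(3)}, we have $a_i^n\weak\bar a_i$ in $L^{p_i}$, $|a^n_i-\bar a_i|^{p_i}\weak\mu_i$, and $\Lambda(\alpha^n)\weak\Lambda(\bara)$ weakly in $L^1$.
\end{proposition}

\begin{proof}
If $q_i>1$, then $\xi_i^n\to\bar\xi_i$ strongly in $L^{q_i'}$, hence in $L^{p_i}$. This gives the first two claims. Take a term of $\Lambda(\alpha^n)$ containing $\xi_i^n$. Each other factor is either closed and weakly convergent in $L^{p_j}$, or strongly convergent in $L^{p_j}$. By Lemma \ref{lem:rrt} and H\"older's inequality, their product converges weakly in $L^{q_i}$ to the product of the limits. Now pair it with $\xi_i^n$.
\end{proof}

\subsection{Definition of the product}\label{sec:def}
Let $U\subset\R^M$ be open. A \emph{cube} is a closed cube parallel to a coordinate plane, oriented by the order of the coordinates. We write $Q_h$ for an $m$-cube $\{\sum_{j\in I}t_je_j:0\le t_j\le h\}$.

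The \emph{flux} of a locally flat $m$-form $\omega=f+\dd g$ is
\[
\omega(x+Q_h)=\int_{x+Q_h}f+\int_{\p(x+Q_h)}g .
\]
As a function of $x$, this is the convolution of the component $\omega_I$ with a fixed measure. So it does not depend on $f,g$, and it is a continuous linear function of $\omega$ with values in $L^1_{\rm loc}$. The fluxes determine $\omega$, since $h^{-m}\omega(\cdot+Q_h)\to\omega_I$ in $\mathcal D'$.

Let $a_i\in L^{p_i}_{\rm loc}(U)$ be closed. Fix a mollifier $\rho$ supported in the unit ball and set
\[
a_{i,t}(x)=\int a_i(x+ty)\rho(y)\,\dd y,\qquad K_ta_i(x)=\int\iota_ya_i(x+ty)\rho(y)\,\dd y .
\]
Cartan's formula gives $\p_ta_{i,t}=\dd K_ta_i$. Therefore $\p_t\PP(a_t)=-\dd Z_t$, where
\[
Z_t=-\sum_i(-1)^{\ell_1+\dots+\ell_{i-1}}a_{1,t}\wedge\dots\wedge K_ta_i\wedge\dots\wedge a_{L,t},\qquad |Z_t|\lesssim\prod_iA_t|a_i| ,
\]
and $A_tf(x)$ is the mean of $f$ over $B_t(x)$. Put $H_\e(a)=\int_0^\e Z_t\,\dd t$. Let $K\subset U$ be compact, let $K'\subset U$ be a compact neighbourhood of $K$, and let $h$ be small. For a $k$-face $F$ of $Q_h$ and $\e\le h$, Lemma \ref{lem:A} gives
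\begin{equation}\label{eq:H}
\Big\|x\mapsto\int_{x+F}\int_0^\e|Z_t|\,\dd t\Big\|_{L^{1/\sigma}(K)}\lesssim h^{k\sigma}\e^{m-k\sigma}\prod_i\|a_i\|_{L^{p_i}(K')}.
\end{equation}
By Stokes' theorem and dominated convergence, the following limit exists for almost every translate $Q$ of $Q_h$:
\begin{equation}\label{eq:W}
W(a;Q):=\lim_{t\to0}\int_Q\PP(a_t)=\int_Q\PP(a_\e)+\int_{\p Q}H_\e(a).
\end{equation}
The quantity $W$ is multilinear in $a$ and additive under subdivision, so it extends to all cubes in $U$. For smooth $a$ it equals $\int_Q\PP(a)$.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(i)] $\|h^{-m}W(a;\cdot+Q_h)\|_{L^{1/\sigma}(K)}\lesssim\prod_i\|a_i\|_{L^{p_i}(K')}$, uniformly in small $h$.
\item[(ii)] $h^{-m}W(a;\cdot+Q_h)\to\PP(a)_I$ locally in measure as $h\to0$.
\item[(iii)] Let $a_i^n\weak a_i$ in $L^{p_i}_{\rm loc}$ be closed. If $\sigma<1+\frac1k$, or if some $\{|a^n_i|^{p_i}\}$ is locally equi-integrable, then $W(a^n;\cdot+Q_h)\to W(a;\cdot+Q_h)$ locally in measure.
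\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\e=h$ in \eqref{eq:W}. The first term is at most $Ch^m\prod_iA_{Ch}|a_i|(x)$, to which H\"older's inequality applies. The second is bounded by \eqref{eq:H}.

(ii) This is clear for smooth $a$. In general, mollify $a$ and use (i) and multilinearity to control the error uniformly in $h$.

(iii) For fixed $\e$, $\PP(a^n_\e)\to\PP(a_\e)$ locally uniformly. So it suffices to show that the last term of \eqref{eq:W} tends to $0$ in measure as $\e\to0$, uniformly in $n$. If $\sigma<1+\frac1k$, this is \eqref{eq:H}, because $m-k\sigma>0$. Otherwise, suppose $\{|a_1^n|^{p_1}\}$ is equi-integrable. Given $\eta>0$, write $|a_1^n|\le\lambda+f^n$ on $K'$, with $\lambda$ a constant and $\|f^n\|_{p_1}\le\eta$. By Lemma \ref{lem:A}, $f^n$ contributes $O(\eta)$ uniformly in $\e$ and $n$. The contribution of $\lambda$ tends to $0$ with $\e$, by the same lemma with $p_1$ slightly increased.
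\end{proof}

\begin{definition}\label{def:prod}
An admissible tuple $\alpha$ on $X$ \emph{has a product} if there is $\omega\in\F^m(X)$ with the following property. For every smooth submersion $\pi:U\to X$ from an open subset of a Euclidean space, and almost every translate $Q\subset U$ of every $m$-cube,
\[
(\pi^*\omega)(Q)=W(\pi^*a;Q).
\]
We then set $\Pi(a)=\omega$ and $\Pi(\alpha)=\omega+\Lambda(\alpha)$.
\end{definition}

The form $\omega$ is unique. It is closed, because $W$ sums to zero over the boundary of almost every $(m+1)$-cube.

\begin{lemma}\label{lem:consistent}
Let $\alpha$ be admissible and $\alpha_i\in L^{r_i}$, where $1<r_i<\infty$ and $\sum1/r_i\le1+\frac1N$. Then $\Pi(\alpha)$ exists. Order the factors so that $r_1$ is smallest, and write $a_1=\dd\gamma+\mathfrak h$ with $\gamma=\dd^*\mathsf Ga_1$ and $\mathfrak h$ harmonic. Then
\begin{equation}\label{eq:weak}
\Pi(a)=\dd(\gamma\wedge b)+\mathfrak h\wedge b,\qquad b=a_2\wedge\dots\wedge a_L .
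\end{equation}
If $\sum1/r_i\le1$, then $\Pi(\alpha)=\PP(\alpha)$.
\end{lemma}

\begin{proof}
Hodge projections are bounded on $L^{r_i}$, so $a_i\in L^{r_i}$. Since $L\le N$, we have $b\in L^s$ with
\[
\frac1s=\sum_{i\ge2}\frac1{r_i}\le\Big(1-\frac1L\Big)\Big(1+\frac1N\Big)<1 .
\]
Moreover $W^{1,r_1}\subset L^{s'}$. So the right side of \eqref{eq:weak} depends continuously on $a\in\prod L^{r_i}$, with values in $\F^m$. For smooth $a$ it equals $\PP(a)$. Use the heat flow to approximate $a_i$ by smooth closed forms in $L^{r_i}\cap L^{p_i}$. The fluxes of the products converge to those of \eqref{eq:weak}, and also to $W$ by Lemma \ref{lem:W}(i). If $\sum1/r_i\le1$, the products converge to $\PP(a)$ in $L^1$.
\end{proof}

For $L=2$ and $r_i=p_i$, this is the product used in \cite{bls}.

\subsection{Proof of (A): $\sigma\le1+\frac1N$}
We argue as in \cite{bcm,bls}, but keep $b$ as a single factor, on which no differential constraint is needed. By Proposition \ref{prop:hodge} it suffices to treat $\Pi(a^n)$. Use \eqref{eq:weak} with $r_i=p_i$, so that $s=q_1>1$.

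By Lemma \ref{lem:rrt}, $b^n\weak\bar b$ in $L^{q_1}$. Also $\mathfrak h^n\to\bar{\mathfrak h}$ uniformly, and $u^n=\gamma^n-\bar\gamma\weak0$ in $W^{1,p_1}$. Along a subsequence, $\Pi(a^n)\to\Pi(\bar a)+\dd\varpi$, where $\varpi$ is the weak-$\star$ limit of $u^n\wedge b^n$. If $\sigma<1+\frac1N$, then $W^{1,p_1}$ embeds compactly in $L^{q_1'}$, so $\varpi=0$.

Let $\sigma=1+\frac1N$. Let $\lambda$ and $\nu$ be weak-$\star$ limits of $|u^n|^{q_1'}$ and $|b^n|^{q_1}$. Apply the Sobolev and Gaffney inequalities to $\varphi u^n$ with $\varphi$ smooth. Since $\dd^*u^n=0$ and $u^n\to0$ in $L^{p_1}$, we get
\[
\|\varphi\|_{L^{q_1'}(\lambda)}\lesssim\|\varphi\|_{L^{p_1}(\mu_1)} .
\]
As $q_1'>p_1$, Lions' lemma \cite[Lemma I.2]{lions} shows that $\lambda$ is purely atomic, with $\lambda(\{x\})^{1/q_1'}\lesssim\mu_1(\{x\})^{1/p_1}$. H\"older's inequality gives, for Borel sets $E$ and points $x$,
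\[
|\varpi|(E)\lesssim\lambda(E)^{1/q_1'}\nu(E)^{1/q_1},\qquad \nu(\{x\})^{1/q_1}\lesssim\prod_{i\ge2}\mu_i(\{x\})^{1/p_i}.
\]
So $\varpi$ is atomic with the stated bound. \qed

\subsection{Proof of (B): the subcritical case}
Put $T_0=T-\Lambda(\bara)$. Under (W), Proposition \ref{prop:hodge} gives $\Pi(a^n)\weak T_0$ weakly in $\F^m$. Under (S), the forms $\Pi(a^n)-\dd g_n=f_n-\Lambda(\alpha^n)$ are closed and bounded in $\M$, hence precompact in $\F^m$. Thus
\begin{equation}\label{eq:strong}
\text{(S) implies that }\Pi(a^n)\to T_0\text{ strongly in }\F^m .
\end{equation}
In both cases, for each submersion $\pi$, the functions $W(\pi^*a^n;\cdot+Q_h)$ converge weakly in $L^1_{\rm loc}$ to $(\pi^*T_0)(\cdot+Q_h)$. Equi-integrability of $|\alpha^n_i|^{p_i}$ passes to $|a^n_i|^{p_i}$, since $\xi_i^n$ converges strongly. So by Lemma \ref{lem:W}(iii) these functions also converge in measure to $W(\pi^*\bar a;\cdot+Q_h)$. The two limits agree. This says that $\Pi(\bar a)=T_0$, and so $\Pi(\bara)=T$. \qed

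\subsection{Proof of (C): the critical case}
Assume (S) and $\sigma=1/\vartheta$. Fix a submersion $\pi:U\to X$, $U\subset\R^M$, and a compact set $K\subset U$. We omit $\pi^*$ from the notation. Define
\[
\df(Q)=T_0(Q)-W(\bar a;Q),\qquad \mathfrak m=\prod_i\mu_i(X)^{\vartheta/p_i}.
\]
The definition of $\df$ does not require $\Pi(\bara)$ to exist. Let $\mathcal G(z,h)$ be the cubical grid with vertices $z+h\mathbb Z^M$. A $k$-cochain $r$ assigns a real number to each $k$-face, and is extended linearly to sums of oriented faces.

\begin{proposition}\label{prop:grid}
For each small $h$ there is a measurable function $e_h\geq0$ on $[0,h]^M$, of mean at most $C\mathfrak m$, with the following property. For almost every $z$ there is a $k$-cochain $r$ on the faces of $\mathcal G(z,h)$ contained in $K$ such that
\[
r(\p Q)=\df(Q)\ \text{ for every $m$-face }Q\subset K,\qquad h^{M-k}\sum_F|r(F)|^\vartheta\le e_h(z).
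\]
The constant $C$ does not depend on $h$.
\end{proposition}

\begin{proof}
Let $c^n=a^n-\bar a$, and expand $W(a^n)$ into $W(\bar a)$, $W(c^n)$ and mixed terms. Each mixed term has a factor independent of $n$ and a weakly null factor. So it tends to $0$ in measure by Lemma \ref{lem:W}(iii). By \eqref{eq:strong}, $W(a^n;\cdot+Q_h)\to T_0(\cdot+Q_h)$ in $L^1_{\rm loc}$.

Apply \eqref{eq:W} to $c^n$ with $\e=h$. The mollified product $\PP(c^n_h)$ tends to $0$ locally uniformly. Setting $r_n(F)=\int_FH_h(c^n)$, we obtain
\[
r_n\big(\p(x+Q_h)\big)\to\df(x+Q_h)\quad\text{in measure.}
\]
Pass to a subsequence along which this holds for almost every $x$ and all choices of $I$. Define
\[
e_h(z)=\liminf_n\,h^{M-k}\sum_{F\in\mathcal G(z,h),\,F\subset K}|r_n(F)|^\vartheta .
\]
Since $m\vartheta=k$, estimate \eqref{eq:H} gives $\int_K|r_n(x+F)|^\vartheta\dd x\lesssim h^k\prod_i\|c_i^n\|_{L^{p_i}(K')}^\vartheta$. Averaging a sum over the grid in $z$ turns it into $h^{-M}$ times a sum of such integrals, one for each direction of $F$. So Fatou's lemma and Proposition \ref{prop:hodge} bound the mean of $e_h$ by $C\mathfrak m$.

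For almost every $z$, choose a subsequence realising the finite lower limit $e_h(z)$. Along it the finitely many numbers $r_n(F)$ are bounded. Any limit point is the required cochain.
\end{proof}

To prove (C), embed $X$ in $\R^M$. Take for $\pi$ the nearest-point projection of a tubular neighbourhood, and for $K$ a compact neighbourhood of $X$. Now $D=T_0-\Pi(\bar a)\in\F^m(X)$, and $\df$ is the flux of $\pi^*D$. Proposition \ref{prop:grid} and Lemma \ref{lem:B} give $\EE(D)\lesssim\mathfrak m$. \qed

\subsection{Proof of (D): the absolutely continuous part}
Work in a chart, so that $M=N$, and define $\df$ as above. Since $\Lambda(\bara)\in L^1$, the form $T_0$ is a measure. We must show that its density $T_0^{\rm ac}$ equals $\PP(\bar a)$.

\smallskip\noindent{\bf Step 1.} We claim that
\begin{equation}\label{eq:diff}
h^{-m}\df(\cdot+Q_h)\to\big(T_0^{\rm ac}-\PP(\bar a)\big)_I\quad\text{locally in measure as }h\to0 .
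\end{equation}
In view of Lemma \ref{lem:W}(ii), only $T_0$ needs attention. Given $\eta>0$, write locally $(T_0)_I=f+\tau_1+\tau_2$. Here $f=(T_0^{\rm ac})_I$, the measure $\tau_1$ is carried by a compact null set, and $\|\tau_2\|_\M\le\eta$. The averages of $f$ over $x+Q_h$ converge to $f$ in $L^1$. Those of $\tau_1$ are supported in sets whose volume tends to $0$. Those of $\tau_2$ have mass at most $\eta$. This proves \eqref{eq:diff}.

If $\sigma$ is subcritical, then $\df=0$ by (B), and we are done.

\smallskip\noindent{\bf Step 2.} Let $\sigma$ be critical. Fix $\lambda>0$ and a compact set $K_0$ in the interior of $K$. Put $h_j=2^{-j}$, and take $j_0$ so large that $K_0+Q_{h_{j_0}}\subset K$. We claim that the sets
\[
E_j=\{x\in K_0:|\df(x+Q_{h_j})|>\lambda h_j^m\}
\]
satisfy
\begin{equation}\label{eq:weaktype}
\sum_{j\ge j_0}|E_j|\lesssim\lambda^{-\vartheta}\mathfrak m .
\end{equation}

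Apply Proposition \ref{prop:grid} with $h=h_J$, $J$ large, and let $j_0\le j\le J$. For almost every $z$ and each vertex $x\in E_j$ of $\mathcal G(z,h)$, additivity gives $\df(x+Q_{h_j})=r(\p(x+Q_{h_j}))$. Hence
\[
1\le\sum_{F\subset\p(x+Q_{h_j})}\min\Big\{1,\frac{|r(F)|}{\lambda h_j^m}\Big\}.
\]
A given face $F$ occurs here for at most $2(h_j/h)^k$ vertices $x$. As $m=k+1$, summing two geometric series shows that $\sum_jh_j^k\min\{1,t/h_j^m\}\lesssim t^{\vartheta}$ for all $t\ge0$. Therefore
\[
\sum_{j=j_0}^Jh^M\,\#\big(E_j\cap(z+h\mathbb Z^M)\big)\lesssim\lambda^{-\vartheta}h^{M-k}\sum_F|r(F)|^\vartheta\le\lambda^{-\vartheta}e_h(z).
\]
The mean of the left side over $z$ is $\sum_{j=j_0}^J|E_j|$. Letting $J\to\infty$ proves \eqref{eq:weaktype}.

In particular $|E_j|\to0$ for every $\lambda>0$. So the limit in \eqref{eq:diff} is zero, and the proof of Theorem \ref{thm:main} is complete. \qed

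\section{Consequences of the wedge product theorem}\label{sec:cons}

\subsection{Rectifiability of the defect}
Let $X$ be oriented and isometrically embedded in $\R^M$. We identify flat forms with real flat chains, with signs chosen so that $\dd$ corresponds to $\p$. Put $d=N-m+1$.

A bound on $\int|\theta|^\vartheta$ does not bound $\int|\theta|$. We therefore use flat chains with coefficients in the group $G=\R$, normed by $|t|_G=\min\{|t|,|t|^\vartheta\}$. Since $|t|_G\le|t|$, every real flat chain is a flat $G$-chain. No information is lost in this passage: intersection numbers with translates of a cube depend continuously, in measure, on the $G$-chain, and they determine a real flat chain.

We use two results.
\begin{itemize}
\item (Fleming \cite[7.5]{fle}.) Since closed balls of $G$ are compact, the $G$-chains in a fixed ball with bounded mass and bounded boundary mass form a flat-compact set.
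\item (White \cite{wh2}.) A flat $d$-chain of finite mass is rectifiable if its slices by almost all $(M-d)$-planes parallel to coordinate planes are atomic.
\end{itemize}

\begin{proposition}\label{prop:rect}
If $\EE(D)<\infty$, there is a rectifiable $G$-chain $R$, carried by a countably $d$-rectifiable set $E\subset X$ with multiplicity $\theta$, such that
\[
\p R=D,\qquad\int_E|\theta|^\vartheta\,\dd\HH^{d}\le\EE(D).
\]
\end{proposition}

\begin{proof}
Take smooth chains $R_j$ with $\p R_j\to D$ and $\cost(R_j)\to\EE(D)$. Replacing their pieces by large compact smooth subdomains, we may assume that each $\p R_j$ has finite mass. The $G$-mass of $R_j$ is at most $\cost(R_j)$.

Given $\eta>0$, fix $j_0$ so that $\p(R_j-R_{j_0})$ has real flat norm below $\eta$ for $j\ge j_0$. By the cone construction it equals $\p V_j$, where $V_j$ lies in a fixed ball and has mass at most $C\eta$. The chains $R_j-V_j$ have bounded $G$-mass and the same boundary $\p R_{j_0}$. So they are precompact by Fleming's theorem. As $\eta$ is arbitrary, $\{R_j\}$ is totally bounded. A subsequence converges rapidly to a $G$-chain $R$ supported in $X$. It has finite mass, and $\p R=D$.

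For almost every plane $P$ as above, $R_j\cap P\to R\cap P$ \cite[Proposition 3.1]{wh2}. By the coarea inequality and Fatou's lemma, there is a subsequence, depending on $P$, along which $R_j\cap P=\sum_s\theta_{j,s}[x_{j,s}]$ with $\sum_s|\theta_{j,s}|^\vartheta\le C_P$. Order the atoms by decreasing size. Then $|\theta_{j,s}|\le(C_P/s)^{1/\vartheta}$, which is summable in $s$. Passing to the limit in each weight and position shows that $R\cap P$ is atomic. By White's theorem, $R$ is rectifiable.

For each $\kappa\ge1$, the norm $\min\{\kappa|t|,|t|^\vartheta\}$ is equivalent to $|t|_G$. Lower semicontinuity of the corresponding mass gives $\int_E\min\{\kappa|\theta|,|\theta|^\vartheta\}\,\dd\HH^d\le\EE(D)$. Let $\kappa\to\infty$.
\end{proof}

\subsection{The div-curl formulation}

\begin{corollary}
Let $1<p,q<\infty$ and $1\le\frac1p+\frac1q\le1+\frac1{N-1}$. Let $u^n\weak u$ in $L^p$ and $v^n\weak v$ in $L^q$ be vector fields on $X$. Suppose that ${\rm div}\,u^n$ converges strongly in $W^{-1,q'}$ and ${\rm curl}\,v^n$ in $W^{-1,p'}$. Suppose also that $u^n\in L^{s_n}$ and $v^n\in L^{s_n'}$ for some $s_n\in(1,\infty)$, and that $\langle u^n,v^n\rangle\weak T$ weakly-$\star$ in $\M$.

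Then the absolutely continuous part of $T$ has density $\langle u,v\rangle$. In particular, if the products are equi-integrable, they converge weakly in $L^1$ to $\langle u,v\rangle$.
\end{corollary}

\begin{proof}
Pass to the oriented double cover if necessary, and to a subsequence satisfying (2). Apply Lemma \ref{lem:consistent} and Theorem \ref{thm:main}(D) to $\alpha_1^n=(v^n)^\flat$ and $\alpha_2^n=\star(u^n)^\flat$.
\end{proof}

In the same way, take $\alpha_i^n=\dd u_i^n$ and $p_i=m-1\ge2$. This treats the $m\times m$ minors of $W^{1,m}$ maps converging weakly in $W^{1,m-1}$. For $m=N$, part (D) recovers the identity of \cite{flm} for such sequences, and part (C) describes the defect.

\section{Sharpness: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We concentrate a fixed profile along submanifolds of codimension $k$. Concentration along lines appears already in the examples of \cite{bc} and in the dipole constructions surveyed in \cite{bet}.

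\smallskip\noindent{\bf Step 1: the profile.} There are smooth $(\ell_i-1)$-forms $\gamma_i$, compactly supported in the unit ball of $\R^k$, such that
\[
\int_{\R^k}\gamma_1\wedge\dd\gamma_2\wedge\dots\wedge\dd\gamma_L=1 .
\]
To see this, split $\{1,\dots,k\}$ into blocks $I_1,\dots,I_L$ of sizes $\ell_1-1,\ell_2,\dots,\ell_L$. For $i\ge2$, arrange that $\dd\gamma_i=\dd y^{I_i}$ near $0$. Then take $\gamma_1=\psi\,\dd y^{I_1}$ for a suitable bump function $\psi$ supported near $0$. Put
\[
\beta=\frac1L\sum_i(-1)^{\ell_1+\dots+\ell_{i-1}}\dd\gamma_1\wedge\dots\wedge\gamma_i\wedge\dots\wedge\dd\gamma_L .
\]
By Stokes' theorem each summand has integral $1$, so $\int\beta=1$.

\smallskip\noindent{\bf Step 2: one tube.} Take a $2$-bi-Lipschitz chart $(y,z)\in\R^k\times\R^{N-k}$, and let $S=\{y=0\}$. Fix $\theta\in\R$ and a cut-off $0\le\chi(z)\le1$. A superscript $\delta$ denotes pullback by $y\mapsto y/\delta$. Define
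\[
\alpha_i=c_i\,\dd(\chi\gamma_i^\delta),\qquad |c_i|^{p_i}\delta^{k-\ell_ip_i}=|\theta|^{1/\sigma}\delta^{k-m/\sigma}.
\]
Then $\prod|c_i|=|\theta|$, and we choose the signs so that $\prod c_i=\theta$. We have $\dd\chi\wedge\dd\chi=0$, and $m$-forms in the $k$ variables $y$ vanish. Hence
\begin{equation}\label{eq:tube}
\PP(\alpha)=\theta\,\dd(\chi^L)\wedge\beta^\delta,\qquad \|\alpha_i\|^{p_i}_{p_i}\lesssim|\theta|^{1/\sigma}\delta^{k-m/\sigma}\,|{\rm spt}\,\chi|\,(1+\delta\|\dd\chi\|_\infty)^{p_i}.
\end{equation}
As $\delta\to0$, the closed forms $\PP(\alpha)$ stay bounded in $L^1$ and converge to $\dd(\theta\chi^L\cur S)$. So they converge in $\F^m$.

\smallskip\noindent{\bf Step 3: proof of (i).} Here $k=m/\sigma$. Choose smooth chains $R_n$ with $\dd R_n\to D$ and $\cost(R_n)\to\EE(D)$. Up to an error $1/n$ in mass, $R_n$ is a finite sum of terms $\theta\chi^L\cur S$ as in Step 2, whose supports are disjoint compact subsets of the pieces of $R_n$.

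For small $\delta$ the corresponding tubes are disjoint. Let $\alpha_i^n$ be the sum of the forms of Step 2; no cross terms arise in the product. By \eqref{eq:tube}, we can take $\delta$ so small that
\[
\|\PP(\alpha^n)-\dd R_n\|_{\F^m}\le\frac2n,\qquad\|\alpha^n_i\|_{p_i}^{p_i}\lesssim\cost(R_n),\qquad {\rm vol}({\rm spt}\,\alpha_i^n)\le\frac1n .
\]
Since $p_i>1$, the last two bounds give $\alpha_i^n\weak0$.

\smallskip\noindent{\bf Step 4: proof of (ii).} Now $k>m/\sigma$. In one chart, fix nonzero cut-offs $\chi(z)$ and $\phi(y)$. Place a tube of multiplicity $n^{-k}\phi(y_s)$ at each point $y_s\in n^{-1}\mathbb Z^k$. By \eqref{eq:tube}, we can choose $\delta<1/(2n)$ so small that $\|\alpha_i^n\|_{p_i}\le1/n$. The products are bounded in $L^1$, and they converge to $\dd(\chi^L)\wedge\phi\,\dd y\neq0$.

\smallskip\noindent{\bf Step 5: proof of (iii).} Let $\tilde\gamma_i=\chi(z)\gamma_i(y)$, with $\chi\neq0$. The $k$-covector obtained by integrating the coefficients of $\tilde\gamma_1\wedge\dd\tilde\gamma_2\wedge\dots\wedge\dd\tilde\gamma_L$ over $\R^N$ is nonzero, since its $\dd y$-component is $\int\chi^L$. Call it $v$.

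Let $\alpha_i$ be $c_i$ times the pullback of $\dd\tilde\gamma_i$ under $x\mapsto x/\delta$, where $\prod c_i=\delta^{k-N}$. Then $\PP(\alpha)\to\dd(v\delta_0)\ne0$ as $\delta\to0$, whereas $\prod\|\alpha_i\|_{p_i}\lesssim\delta^{N(\sigma-1)-1}\to0$. Choose the $c_i$ so that the $L$ norms are equal. \qed

\section{Application to the Gauss--Codazzi--Ricci equations}\label{sec:gcr}

In a moving frame, the Gauss--Codazzi--Ricci equations are equivalent to the structure equation
\begin{equation}\label{eq:gcr}
\dd\Omega+\Omega\wedge\Omega=0 .
\end{equation}
Here $\Omega$ is a $1$-form with values in antisymmetric matrices, built from the connections and the second fundamental form. As in \cite[\S5]{bls}, we take $\Omega$ to be defined on a closed manifold $X$. We read the quadratic term as $\Pi(\Omega,\Omega)$, with matrix multiplication on the coefficients. By Lemma \ref{lem:consistent}, this is the usual product for $L^2$ solutions, and the product of \cite{bls} in the range $p>\frac{2N}{N+1}$ treated there.

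\begin{theorem}
Let $N\ge2$ and $1<p\le2$. Let $\Omega^n$ be solutions of \eqref{eq:gcr} with $\Omega^n\weak\overline\Omega$ in $L^p$, whose coexact parts are precompact in $L^{p'}$. Then the product $\Pi(\overline\Omega,\overline\Omega)$ exists, and $\overline\Omega$ solves \eqref{eq:gcr}.
\end{theorem}

\begin{proof}
We have $m=2$, $q_1=q_2=p$ and $1\le\sigma=2/p<2$. The assumption on the coexact parts gives (3), and (2) holds along a subsequence. The equation itself supplies (W), since $\Pi(\Omega^n,\Omega^n)=-\dd\Omega^n\weak-\dd\overline\Omega$ weakly in $\F^2$. Apply Theorem \ref{thm:main}(B) to each matrix entry.
\end{proof}

\appendix
\section{A multilinear estimate on faces}

The proof uses Hedberg's device \cite{hed} of balancing a maximal function against a norm.

\begin{lemma}\label{lem:A}
Let $1\le k<M$, $1<p_i<\infty$ and $1\le\sigma=\sum1/p_i\le1+\frac1k$. Let $F\subset\R^M$ be a $k$-cube of side $h$, and let $0<\e\le h$. For $f_i\ge0$ put
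\[
J(x)=\int_{x+F}\int_0^\e\prod_iA_tf_i\,\dd t\,\dd\HH^k .
\]
Then $\|J\|_{L^{1/\sigma}(\R^M)}\lesssim h^{k\sigma}\e^{k+1-k\sigma}\prod_i\|f_i\|_{p_i}$, with a constant independent of $h$ and $\e$.
\end{lemma}

\begin{proof}
Write points as $(y,w)\in\R^k\times\R^{M-k}$, and assume $F\subset\R^k\times\{0\}$. Let $g_i$ be the maximal function of $f_i$ in the variable $w$, so that $\|g_i\|_{p_i}\lesssim\|f_i\|_{p_i}$.

Fix $x=(y_0,w)$. Let $u_i$ be $g_i(\cdot,w)$ restricted to $y_0+\tilde F$, where $\tilde F$ is concentric with $F$ and has side $3h$. For $y\in y_0+F$ and $t\le\e$, the mean $A_tf_i(y,w)$ is at most a constant times the $k$-dimensional mean of $u_i$ over $B_t(y)$. With $\mathsf M$ the maximal operator on $\R^k$, it follows that
\[
\prod_iA_tf_i(y,w)\lesssim\min\{\Phi(y),\,t^{-k\sigma}\mathsf n\},\qquad\Phi=\prod_i\mathsf Mu_i,\qquad\mathsf n=\mathsf n(x)=\prod_i\|u_i\|_{L^{p_i}(\R^k)} .
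\]
We claim that
\[
\int_0^\e\min\{\Phi,t^{-k\sigma}\mathsf n\}\,\dd t\lesssim\e^{k+1-k\sigma}\,\Phi^{1/\sigma}\mathsf n^{1-1/\sigma}.
\]
If $k\sigma<k+1$, bound the minimum by $\Phi^{1/\sigma}(t^{-k\sigma}\mathsf n)^{1-1/\sigma}$ and integrate. If $k\sigma=k+1$, integrate over $(0,\infty)$, splitting where the two entries are equal.

Since $\sum_i1/(\sigma p_i)=1$, H\"older's inequality and the maximal theorem give $\int\Phi^{1/\sigma}\dd y\lesssim\mathsf n^{1/\sigma}$. Thus $J(x)\lesssim\e^{k+1-k\sigma}\mathsf n(x)$. Finally, H\"older's inequality and Fubini's theorem give
\[
\int_{\R^M}\mathsf n(x)^{1/\sigma}\dd x\le\prod_i\big((3h)^k\|g_i\|_{p_i}^{p_i}\big)^{1/(\sigma p_i)}\lesssim h^k\prod_i\|f_i\|_{p_i}^{1/\sigma}.\qedhere
\]
\end{proof}

\section{From grids to smooth chains}

\begin{lemma}\label{lem:B}
Let $X\subset\R^M$, let $\pi:U\to X$ be the nearest-point projection of a tubular neighbourhood, and let $K\subset U$ be a compact neighbourhood of $X$. Let $D\in\F^m(X)$. Suppose that the conclusion of Proposition \ref{prop:grid} holds with $\df$ the flux of $\pi^*D$, and with the mean of $e_h$ at most $A$ for all small $h$. Then $\EE(D)\lesssim A$.
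\end{lemma}

\begin{proof}
{\bf Step 1: discretisation.} Let $F$ be a face of $\mathcal G(z,h)$ with centre $y$ and directions $I$. Its dual cell, co-oriented by $F$, defines the form
\[
\cur{F^*}=\prod_{i\in I}\delta(x_i-y_i)\prod_{j\notin I}\mathbf 1_{\{|x_j-y_j|<h/2\}}\,\dd x^I ,
\]
which has mass $h^{M-|I|}$. For a cochain $c$, put $c^\sharp=\sum_Fc(F)\cur{F^*}$. Differentiating the indicator functions gives $\dd(c^\sharp)=\sum_Qc(\p Q)\cur{Q^*}$.

For a compactly supported flat form $\omega$ on $\R^M$, let $\Gamma_{z,h}\omega=\sum_F\omega(F)\cur{F^*}$, which is defined for almost every $z$. Then $\Gamma_{z,h}$ commutes with $\dd$. For $f\in L^1$, the mean over $z\in[0,h]^M$ of the mass of $\Gamma_{z,h}f$ is at most $C\|f\|_1$. So the mean of $\|\Gamma_{z,h}\omega\|_\F$ is at most $C\|\omega\|_\F$.

For smooth $\omega$, the forms $\Gamma_{z,h}\omega$ and their differentials have bounded mass. They converge weakly to $\omega$ and $\dd\omega$ as $h\to0$, uniformly in $z$, and hence they converge in $\F$. By density,
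\begin{equation}\label{eq:deform}
h^{-M}\int_{[0,h]^M}\|\Gamma_{z,h}\omega-\omega\|_\F\,\dd z\to0\quad\text{for every compactly supported flat }\omega .
\end{equation}

{\bf Step 2: chains near $X$.} Take $\omega=\zeta\pi^*D$, where $\zeta\in C_c^\infty(U)$ equals $1$ near $K$. Fix a neighbourhood $U'$ of $X$ whose closure lies in the interior of $K$. By Markov's inequality, for each small $h$ there is an admissible $z$ at which $e_h(z)\le3A$ and the integrand of \eqref{eq:deform} is at most three times its mean.

Let $r$ be the corresponding cochain, extended by zero, and let $R_h=r^\sharp$. Then $\dd R_h=\Gamma_{z,h}\omega$ on $U'$. Along a sequence $h\to0$ we thus have polyhedral chains with
\[
\cost(R_h)=h^{M-k}\sum_F|r(F)|^\vartheta\le3A,\qquad\dd R_h\to\pi^*D\ \text{ in }\F^m(U').
\]

{\bf Step 3: slicing.} For $w$ in a small ball $B\subset\R^M$ about $0$, the map $\phi_w(x)=\pi(x+w)$ is a diffeomorphism of $X$. Put $j_w(x)=\phi_w^{-1}(x)+w$. Then $j_w$ maps $X$ into $U'$, $\pi\circ j_w={\rm id}$, and $(x,w)\mapsto j_w(x)$ is a submersion.

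By Fubini's theorem, the slice $j_w^*(f+\dd g)=j_w^*f+\dd j_w^*g$ of a flat form is defined for almost every $w$. It commutes with $\dd$, and its flat norm has integral over $B$ at most $C\|f+\dd g\|_{\F(U')}$; see \cite[4.3.1]{fed}. Also $j_w^*\pi^*D=D$. Hence, along a subsequence, $\dd j_w^*R_h\to D$ in $\F^m(X)$ for almost every $w$.

By Sard's theorem, almost every $j_w$ is transverse to all cells of all the $R_h$. For such $w$, the slice $j_w^*R_h$ is the smooth chain $\sum_Fr(F)\cur{j_w^{-1}(F^*)}$. The coarea formula gives $\int_B\cost(j_w^*R_h)\,\dd w\lesssim\cost(R_h)$. By Fatou's lemma,
\[
|B|\,\EE(D)\le\int_B\liminf_{h\to0}\cost(j_w^*R_h)\,\dd w\lesssim A.\qedhere
\]
\end{proof}

\end{document}
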